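\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vplac}{\mathscr{V}}
\newcommand{\msL}{\mathscr{L}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcTbnd}{\mathcal{T}_{\textup{bnd}}}
\newcommand{\Hur}{H^1_{\textup{ur}}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfp}{\mathfrak{p}}
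\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Real}{Re}

\title{\sffamily \bfseries A short proof of the Koymans--Smith bound\\ for Selmer moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a family of Selmer groups cut out of one finite Galois module by effectively equidistributed local conditions. Koymans and Smith proved that the size of the Selmer group, divided by its Tamagawa lower bound, has $\kappa$-th moment at most $\exp\exp(C\kappa)$. We give a short proof of their theorem, with the same weights and the same uniformity in $\kappa$ and in the height.

Instead of expanding moments as character sums, we bound the median of this ratio under a tilted measure. When the ratio is large, some subquotient has both a large Selmer group and a large dual Selmer group. We show that this is unlikely by erasing a single local condition and applying global reciprocity.
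\end{abstract}

\section{Introduction}
\subsection{Selmer groups with a fixed underlying module}
Given an elliptic curve $E/\Q$ and a nonzero integer polynomial $P$, consider the quadratic twists of $E$ by the nonzero values of $P$. Their $2$-Selmer groups all lie in $H^1(G_\Q, E[2])$, and they differ only through their local conditions. For the family of all quadratic twists, the distribution of these groups was studied by Heath-Brown \cite{HB}, Swinnerton-Dyer \cite{SD}, Kane \cite{Kane} and Smith \cite{SmiI, SmiII}. For general $P$, and for $E$ with full rational $2$-torsion, Koymans, Pagano and Sofos \cite{KPS} found the order of magnitude of their moments.

Koymans and Smith \cite{KS} recently treated an arbitrary finite $G_\Q$-module $M$ whose local conditions depend on a parameter $x$. Applying the Greenberg--Wiles formula to the submodules of $M$ gives a lower bound $\mcTbnd(M_x)$ for $\#\Sel M_x$. Their main theorem \cite[Theorem 2.7]{KS} says that, if the local conditions are effectively equidistributed, then
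\begin{equation}
\label{eIntro}
\sum_{x \in X_H} \left(\frac{\# \Sel M_x}{\mcTbnd(M_x)}\right)^{\kappa} \tilde{g}(\msL_x)^{\nu} \le \exp \exp (C\kappa) \sum_{x \in X_H} \tilde{g}(\msL_x)^{\nu}
\end{equation}
for $0 \le \nu \le \kappa$. Here $X_H$ is the set of parameters of height at most $H$, and $\tilde g$ is a multiplicative weight. Their applications to abelian varieties and class groups come from checking the hypotheses of this theorem \cite[Sections 6 and 7]{KS}, a separate task that we do not revisit.

The proof of \eqref{eIntro} in \cite[Sections 3--5]{KS} has three stages. A sieve replaces the family by a sum with multiplicative weights. That sum is divided into grids. Finally, the Selmer group of $M^{\kappa}$ is counted on each grid, using the ramification sections, spins, symbols and bilinear estimates of \cite{SmiI, SmiII} together with an effective Chebotarev theorem.

\subsection{Our approach}
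We prove \eqref{eIntro} in full; the precise statement is Theorem \ref{tMain}. We keep the sieve, in a shorter form, and use it to pass to a model in which the local conditions at different primes are independent. The other two stages are replaced by three observations. Write $R$ for the ratio $\#\Sel M/\mcTbnd(M)$.

\begin{enumerate}
\item \emph{It is enough to bound a median.} Reweight the model by $R^\kappa \tilde g^\nu$. If $R \le R_0$ with probability at least $1/2$ in the new measure, then the weighted moment is at most $2R_0^\kappa$. Changing one local condition moves $R^\kappa \tilde g^\nu$ by a factor $e^{O(\kappa)}$, and this is all we need to know about the new measure. In particular, the module $M^\kappa$ never appears.

\item \emph{If $R$ is large, then $\Sel N$ and $\Sel N^\vee$ are both large for some nonzero subquotient $N$ of $M$.} Here we need ``large'' in the strong sense of Definition \ref{dFull}. The proof takes a few lines from the Greenberg--Wiles formula.

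\item \emph{These two groups are rarely large together.} A large group of global classes surjects onto the unramified cohomology at most primes. By reciprocity, a large $\Sel N^\vee$ therefore leaves few primes at which $\Sel N$ can ramify. Classes ramified at few primes are scarce enough to be handled by a union bound.
\end{enumerate}

Besides standard class field theory and Galois cohomology, we quote only the fundamental lemma of the sieve and Landau's 1918 bound for character sums over ideals. No result of \cite{KS, SmiI, SmiII} is used.

Several of the ideas come from earlier work. The sieve argument is that of Erd\H{o}s \cite{Erdos}, Wolke \cite{Wolke}, Shiu \cite{Shiu} and Nair--Tenenbaum \cite{NT}; see also \cite{CKPS}. Its use for Selmer groups is due to \cite{KPS, KS}. Comparing Selmer groups that differ at one prime is the basis of the Markov models of Swinnerton-Dyer \cite{SD} and Klagsbrun--Mazur--Rubin \cite{KMR}. Treating kernel vectors of small and large support separately is standard for random matrices, in the line of work begun by Koml\'os \cite{Komlos}, and tilting is a standard device in probability. Lemma \ref{lExceptional} is a crude form of the classical fact that $L(1, \chi)$ is seldom large (see for instance \cite{GS}), and we prove it by the usual method of applying a large sieve inequality to a high power of a sum over primes. Finally, the passage from cocycles to characters in Proposition \ref{pSurject} and the union bound in Lemma \ref{lFew} are close to the way classes ramified only at small primes are handled in \cite[Section 5.2]{KS}.

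\subsection{Overview of the paper}
Section \ref{sSetup} contains the definitions and the statement of Theorem \ref{tMain}. In Section \ref{sSieve}, we compare the family with the independent model. Section \ref{sChar} proves the surjectivity statement used in the third observation. We bound the median in Section \ref{sMedian}, and we deduce Theorem \ref{tMain} in Section \ref{ssMain}.

\section{The moment bound}
\label{sSetup}
The first four definitions below restate those of \cite[Section 2]{KS}.

\subsection{Selmer groups and duality}
For each place $v$ of $\Q$, fix a decomposition group $G_v \subseteq G_\Q$. For a prime $p$, we write $I_p$ for the inertia subgroup and $\Frob p$ for a Frobenius element of $G_p$.

\begin{mydef}
A \emph{decorated module} is a finite $G_\Q$-module $N$ together with subgroups $\msL_v \subseteq H^1(G_v, N)$, almost all of which equal $\Hur(G_v, N)$. Its Selmer group is the finite group
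\[
\Sel N = \{\phi \in H^1(G_\Q, N) \,:\, \res_v \phi \in \msL_v \text{ for all } v\}.
\]
We decorate submodules of $N$ with the preimages of the $\msL_v$, and quotients with their images. The dual $N^\vee = \Hom(N, \overline{\Q}^\times)$ is decorated with the annihilators $\msL_v^\perp$ under the local Tate pairings $\langle\ ,\ \rangle_v$. Set
\begin{align*}
\mcT(N) &= \frac{\# H^0(G_\Q, N)}{\# H^0(G_\Q, N^\vee)} \prod_v \frac{\# \msL_v}{\# H^0(G_v, N)},\\
\mcTbnd(N) &= \max_{U \subseteq N} \frac{\# H^0(G_\Q, N)}{\# H^0(G_\Q, U) \cdot \# H^0(G_\Q, N/U)} \cdot \mcT(U),
\end{align*}
with $U$ running over the $G_\Q$-submodules of $N$.
\end{mydef}

If $N$ is a quotient of $U$, then $N^\vee$ is a submodule of $U^\vee$, and its two decorations agree by functoriality of the Tate pairing. We need three further facts from \cite[Chapters VII and VIII]{NSW}. First, suppose that $p \nmid \#N$ and that $I_p$ acts trivially on $N$. Evaluation at $\Frob p$ then identifies $\Hur(G_p, N)$ with $N/(\Frob p - 1)N$, and
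\begin{equation}
\label{eLocal}
\# H^1(G_p, N) \le (\# N)^2, \qquad \Hur(G_p, N)^\perp = \Hur(G_p, N^\vee).
\end{equation}
Second, we have the reciprocity law
\begin{equation}
\label{eRecip}
\sum_v \langle \res_v \phi, \res_v \psi\rangle_v = 0 \qquad \text{for } \phi \in H^1(G_\Q, N),\ \psi \in H^1(G_\Q, N^\vee).
\end{equation}
Third, we have the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}
\begin{equation}
\label{eGW}
\# \Sel N = \mcT(N) \cdot \# \Sel N^\vee.
\end{equation}

\subsection{Constant-module families}
Fix a finite $G_\Q$-module $M$ of exponent $e_0$. Fix also a finite set of places $\Vplac_0$ that includes $\infty$, the prime factors of $e_0$ and the primes where $M$ ramifies. For $p \notin \Vplac_0$, let $P_p$ consist of the subgroups of $H^1(G_p, M)$ and one extra symbol $\emptyset$.

\begin{mydef}
A \emph{configuration} is a tuple $\xi \in \prod_{p \notin \Vplac_0} P_p$ with $\xi_p = \Hur(G_p, M)$ for almost all $p$. The remaining primes are \emph{bad} for $\xi$, and $n(\xi)$ denotes their product.

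We attach two decorations $M_\xi$ and $M^0_\xi$ of $M$ to $\xi$. Both use the condition $\xi_p$ wherever it is a subgroup. At the places in $\Vplac_0$ and the primes with $\xi_p = \emptyset$, the first uses all of $H^1(G_v, M)$ and the second uses $0$. Put
\[
R(\xi) = \frac{\# \Sel M_\xi}{\mcTbnd(M^0_\xi)}.
\]
\end{mydef}

In the language of \cite{KS}, a configuration is a quasi-decorated module, and $R$ is the ratio appearing in \eqref{eIntro}.

\begin{mydef}
\label{dWeak}
For $p \notin \Vplac_0$, write $\overline{G}_p \cong \widehat{\Z} \ltimes \Z/e_0\Z$ for the quotient of $G_p$ by the closed subgroup generated by the $e_0$-th powers in $I_p$. Inflation identifies $H^1(\overline{G}_p, N)$ with $H^1(G_p, N)$ for every subquotient $N$ of $M$. Given subgroups $\msL \in P_p$ and $\msL' \in P_q$, the pairs $(p, \msL)$ and $(q, \msL')$ are \emph{weakly equivalent} if there are $\sigma \in G_\Q$ and a continuous isomorphism $\theta: \overline{G}_p \to \overline{G}_q$ such that $\sigma \tau = \theta(\tau) \sigma$ on $M$ for all $\tau \in \overline{G}_p$, and such that $\phi \mapsto \sigma^{-1} \circ \phi \circ \theta$ carries $\msL'$ onto $\msL$.
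\end{mydef}

There are finitely many weak equivalence classes, since $p \bmod e_0$ and the action of $\Frob p$ on $M$ determine $\overline{G}_p$ together with its action on $M$.

\begin{mydef}
\label{dFamily}
Take a nonempty set $X$, and assign to each $x \in X$ a configuration $\msL_x = (\msL_{xp})_p$ and a height $h(x) \ge n(\msL_x)$. Suppose that the sets $X_H = \{x : h(x) \le H\}$ are finite. These data form a \emph{constant-module family with effectively equidistributed local conditions} if there are constants $c, C_0 > 0$ and functions $\mu_p: P_p \to \mathbb{R}_{\ge 0}$ with the following properties.
\begin{enumerate}
\item[(1)] We have $\sum_p \mu_p(\emptyset) < \infty$. If $H > 10$, if $Q \le H^c$ is squarefree with no prime factor in $\Vplac_0$, and if $\xi_p \in P_p$ for $p \mid Q$, then
\[
\Big|\#\{x \in X_H \,:\, \msL_{xp} = \xi_p \text{ for all } p \mid Q\} - \# X_H \prod_{p \mid Q} \mu_p(\xi_p)\Big| \le H^{-c} \cdot \# X_H.
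\]
\item[(2)] Every $\msL \in P_p$ other than $\Hur(G_p, M)$ has $\mu_p(\msL) \le C_0/p$.
\item[(3)] If $\mathcal{L}$ is a weak equivalence class with $\sum_{(p, \msL) \in \mathcal{L}} \mu_p(\msL) = \infty$, then
\[
\sum_{(p, \msL) \in \mathcal{L},\ p \le H} \mu_p(\msL) \ge c \log\log H - 1 \qquad \text{for all } H > 10.
\]
\end{enumerate}
A \emph{multiplicative weight} is a function $\tilde g(\xi) = \prod_{p \mid n(\xi)} \tilde g_p(\xi_p)$, where the functions $\tilde g_p$ are bounded above and below by positive constants independent of $p$.
\end{mydef}

\begin{theorem}[{Koymans--Smith \cite[Theorem 2.7]{KS}}]
\label{tMain}
For every family as in Definition \ref{dFamily} and every multiplicative weight $\tilde g$, there is $C > 0$ such that
\[
\sum_{x \in X_H} R(\msL_x)^\kappa \, \tilde g(\msL_x)^\nu \le \exp\exp(C\kappa) \sum_{x \in X_H} \tilde g(\msL_x)^\nu
\]
whenever $H > 100$ and $0 \le \nu \le \kappa$.
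\end{theorem}

\subsection{Conventions}
We fix the family, and we allow all constants to depend on it. We may assume that $c \le 1$ and that $X_H$ is nonempty. Throughout, $H > 100$ and
\[
\lambda = \log\log H.
\]
The letter $B$ denotes any real number that is sufficiently large in terms of the family. Implied constants never depend on $B$ or $H$.

Letting $H \to \infty$ in (1) shows that each $\mu_p$ is a probability measure. By \eqref{eLocal} the sets $P_p$ have bounded size, so (2) gives
\[
m(p) := 1 - \mu_p\big(\Hur(G_p, M)\big) \ll 1/p.
\]
Fix $p_0 \ge 2$, at least as large as every prime in $\Vplac_0$, such that $m(p) \le 1/2$ for $p > p_0$.

Take $K$ to be the smallest number field such that $G_K$ acts trivially on $M$ and on the $e_0$-th roots of unity. It is Galois over $\Q$ and unramified outside $\Vplac_0$. Let $E$ be a subfield of $K$, and let $N$ be a subquotient of $M$, $M^\vee$ or $\Z/e_0\Z$. For $\phi \in H^1(G_E, N)$, we write $n(\phi)$ for the product of the rational primes outside $\Vplac_0$ above which $\phi$ ramifies. Finitely many classes have $n(\phi) = 1$, and a class has at most $\#N$ possible restrictions to an inertia group away from $\Vplac_0$. Hence
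\begin{equation}
\label{eCount}
\#\{\phi \in H^1(G_E, N) \,:\, n(\phi) \mid d\} \le e^{O(1 + \omega(d))},
\end{equation}
where $\omega$ counts prime factors. We will also use the bound
\begin{equation}
\label{eOmega}
A^{\omega(d)} \le A^{A^{1/\delta}} d^{\delta} \qquad (A \ge 1,\ \delta > 0),
\end{equation}
which holds because at most $A^{1/\delta}$ primes have $p^\delta < A$.

\section{Sieving}
\label{sSieve}

\begin{mydef}
A positive function $F$ on configurations is \emph{$B$-stable} if $F(\xi) \le B F(\xi')$ whenever $\xi$ and $\xi'$ differ at only one prime.

For $y \ge 2$, take $\Omega_y$ to be the set of configurations whose bad primes all lie in $(p_0, y]$. Any configuration $\xi$ has a truncation $\xi|_y \in \Omega_y$, obtained by making it unramified outside this interval. We give $\Omega_y$ the probability measure $\PP_y(\xi) = \prod_{p_0 < p \le y} \mu_p(\xi_p)$, with expectation $\EE_y$. The \emph{tilt} of $\PP_y$ by $F$ is the probability measure
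\[
\PP^F_y(\xi) = \frac{F(\xi) \PP_y(\xi)}{\EE_y F}.
\]
\end{mydef}

The goal of this section is the following comparison.

\begin{theorem}
\label{tSieve}
There is $C > 0$ such that every $B$-stable function $F$ satisfies
\[
\exp(-B^C) \, \EE_H F \le \frac{1}{\# X_H} \sum_{x \in X_H} F(\msL_x) \le \exp(B^C) \, \EE_H F.
\]
\end{theorem}

\subsection{Results on tilts and sieves}
Tilting destroys independence, but the bounds that we need survive.

\begin{lemma}
\label{lTilt}
Let $F$ be $B$-stable and let $y \ge 2$.
\begin{enumerate}
\item[(a)] Given subsets $A_p \subseteq P_p$ for $p_0 < p \le y$, we have
\[
\PP^F_y(\xi_p \in A_p \textup{ for all } p) \le \prod_{p_0 < p \le y} \min\big(B \mu_p(A_p),\, 1 - B^{-1}\mu_p(P_p \setminus A_p)\big).
\]
In particular, $\PP^F_y(d \mid n(\xi)) \le \prod_{p \mid d} B m(p)$ if $d$ has no prime factor in $\Vplac_0$, and the mean of $\log n(\xi)$ under $\PP_y^F$ is $O(B \log y)$.
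\item[(b)] If $y = H^{1/u}$ with $u \ge 1$, then $(2u)^{-O(B)} \le \EE_H F/\EE_y F \le (2u)^{O(B)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditionally on all the other coordinates, the law of $\xi_p$ is proportional to $F\mu_p$, so it lies between $B^{-1}\mu_p$ and $B\mu_p$. By averaging, this remains true if we condition only on the coordinates at smaller primes. Multiplying these conditional probabilities gives (a).

The ratio in (b) lies between $\prod (1 - m(p))$ and $\prod (1 + Bm(p))$, with both products taken over $\max(p_0, y) < p \le H$. Now apply Mertens' theorem.
\end{proof}

We use the fundamental lemma of the sieve in the following form.

\begin{theorem}[{\cite[Corollary 6.10]{FI}}]
\label{tFund}
There is $s_0 \ge 1$, depending only on $\sup_p p \, m(p)$, with the following property. Let $\mathcal{P}$ be a set of primes in $(p_0, y]$, let $(\mcA_p)_{p \in \mathcal{P}}$ be subsets of a finite set $\mcA$, and let $Y \ge 0$. For squarefree products $d$ of primes in $\mathcal{P}$, put
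\[
r_d = \#\{a \in \mcA \,:\, a \in \mcA_p \textup{ for all } p \mid d\} - Y \prod_{p \mid d} m(p).
\]
Then, with $V = \prod_{p \in \mathcal{P}} (1 - m(p))$, the number of elements of $\mcA$ lying in no $\mcA_p$ differs from $YV$ by at most $\frac12 YV + \sum_{d \le y^{s_0}} |r_d|$.
\end{theorem}

\subsection{Proof of Theorem \ref{tSieve}}
\begin{proof}
Write $\overline{F}$ for the average over $X_H$. Scale $F$ to equal $1$ on the configuration without bad primes, so that $B^{-\omega(n(\xi))} \le F(\xi) \le B^{\omega(n(\xi))}$.

Let $C_1$ be a large constant. We always have $|\log \overline{F}| \ll \log B \log H$, and Lemma \ref{lTilt}(b) with $y = 2$ gives $|\log \EE_H F| \ll B\lambda$. This settles the case $\log H \le B^{C_1}$. So we assume that $\log H > B^{C_1}$, and we set
\[
D = H^{c/10}, \qquad z = D^{1/s_0}.
\]
By \eqref{eOmega} with $\delta = c/20$, we now have $B^{\omega(d)} \le D$ for all $d \le H$. It follows that $D^{-1} \le F(\xi) \le D$ when $n(\xi) \le H$, and in particular that $\overline{F} \ge D^{-1}$. Since $\#P_p \le B$, it also follows that each $d \le H$ equals $n(\xi)$ for at most $D$ configurations. So at most $D^3$ configurations have $n(\xi) \le D^2$.

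Take $2 \le y \le z$ and $\xi \in \Omega_y$ with $n(\xi) \le D^2$, and let $\pi_y(\xi)$ be the proportion of $x \in X_H$ with $\msL_x|_y = \xi$. We apply Theorem \ref{tFund} to the set of $x \in X_H$ that agree with $\xi$ at the primes dividing $n(\xi)$. We sift out those $x$ that are bad at some other prime in $(p_0, y]$, and we take $Y = \#X_H \prod_{p \mid n(\xi)} \mu_p(\xi_p)$. For $d \le D$, summing Definition \ref{dFamily}(1) over the bad conditions at $d$ gives $|r_d| \le D^{-9} \#X_H$. Therefore
\begin{equation}
\label{eCompare}
|\pi_y(\xi) - \PP_y(\xi)| \le \tfrac12 \PP_y(\xi) + D^{-8}.
\end{equation}
We also note that, if $y = H^{1/u}$ and $x \in X_H$, then $\msL_x$ and $\msL_x|_y$ differ at no more than $p_0 + u$ primes.

\paragraph{The lower bound.}
Take $y = H^{1/B^2}$, which lies in $[2, z]$. By Lemma \ref{lTilt}(a), the mean of $\log n(\xi)$ under $\PP^F_y$ is $O(B^{-1}\log H)$, so $\PP^F_y(n(\xi) \le D) \ge 1/2$. With \eqref{eCompare}, this gives
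\[
\tfrac12 \EE_y F \le \sum_{\substack{\xi \in \Omega_y \\ n(\xi) \le D}} F(\xi) \PP_y(\xi) \le 2\sum_{\substack{\xi \in \Omega_y \\ n(\xi) \le D}} F(\xi) \pi_y(\xi) + 2D^{-4} \le \big(2B^{p_0 + B^2} + 2\big) \overline{F}.
\]
The lower bound now follows from Lemma \ref{lTilt}(b).

\paragraph{The upper bound.}
Truncate each $\msL_x$ at the least prime $q \le z$ with $n(\msL_x|_q) > D$, or at $z$ if there is no such prime. The resulting $\xi$ has $n(\xi) \le D^2$, and in the first case $q$ is its largest bad prime. Group the $x \in X_H$ according to $\xi$ and apply \eqref{eCompare}, using $F(\msL_x) \le D$ in the error terms. With $u_q = \log H/\log q$, we get
\begin{equation}
\label{eErdos}
\overline{F} \le B^{O(1)} \Big( \EE_z F + \sum_{p_0 < q \le z} B^{u_q} \cdot \EE_q F \cdot \PP^F_q\big(q \mid n(\xi),\ n(\xi) > D\big) \Big) + D^{-4}.
\end{equation}
The last term is at most $\overline{F}/2$ and may be absorbed on the left.

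We bound the probability by Rankin's trick. Put $A = B^{20/c}$ and define $\beta$ by $q^\beta = A$. Then $D^\beta = B^{2u_q}$, and convexity gives $p^\beta - 1 \le A \log p/\log q$ for $p \le q$. For a squarefree multiple $n$ of $q$, we have $n^\beta = A\sum_{d \mid n/q} \prod_{p \mid d} (p^\beta - 1)$. So Lemma \ref{lTilt}(a) yields
\[
\PP^F_q\big(q \mid n(\xi),\ n(\xi) > D\big) \le \frac{A B m(q)}{D^{\beta}} \prod_{p_0 < p < q} \big(1 + Bm(p)(p^\beta - 1)\big) \le \frac{e^{O(AB)}}{q B^{2u_q}}.
\]
Insert this and Lemma \ref{lTilt}(b) into \eqref{eErdos}. Since $B^{-u}(2u)^{O(B)} \le e^{O(B^2)}/u$ for $u \ge 1$, we find that
\[
\overline{F} \le \exp\big(B^{O(1)}\big) \Big(1 + \sum_{q \le z} \frac{\log q}{q \log H}\Big) \EE_H F \le \exp\big(B^{O(1)}\big) \, \EE_H F. \qedhere
\]
\end{proof}

\section{Character sums}
\label{sChar}
In this section we assume that $\lambda \ge B^{10}$, and we set $s = 1 + 1/\log H$. For a subfield $E$ of $K$, take $\mcX_E$ to be the group of characters $G_E \to \C^\times$ of order dividing $e_0$. We regard its elements as primitive ray class characters, so $\chi(\mfp) = 0$ when $\chi$ ramifies at $\mfp$.

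\begin{mydef}
A nontrivial $\chi \in \mcX_E$ is \emph{exceptional} if
\[
\Real \sum_{\mfp} \chi(\mfp) (\Nm \mfp)^{-s} > \sqrt{\lambda}.
\]
A positive integer is \emph{typical} if it is at most $H^{\log H}$ and is not divisible by $n(\chi)$ for any exceptional character $\chi$ of any subfield of $K$. Note that divisors of typical integers are typical.
\end{mydef}

\begin{mydef}
\label{dFull}
Given $t > 0$, a finite subgroup $W$ of $H^1(G_\Q, N)$ is \emph{$t$-full} if its image in $H^1(G_\Q, N/U)$ has at least $t$ elements for every proper submodule $U$ of $N$. We also put
\[
\mcE(W) = \{p_0 < p \le H \,:\, \res_p W \ne \Hur(G_p, N)\}.
\]
\end{mydef}

We will prove the following two results.

\begin{proposition}
\label{pTypical}
If $F$ is $B$-stable, then $\PP^F_H(n(\xi) \textup{ is not typical}) \ll 1/B$.
\end{proposition}

\begin{proposition}
\label{pSurject}
Let $N$ be a subquotient of $M$ or $M^\vee$, and let $W \subseteq H^1(G_\Q, N)$ be $t$-full. Suppose there is a typical integer $n$ with $n(\phi) \mid n$ for all $\phi \in W$. Then
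\[
\sum_{p \in \mcE(W)} \frac1p \ll \frac{\lambda}{t} + \sqrt{\lambda}.
\]
\end{proposition}

\subsection{Counting exceptional characters}
Our only source of cancellation is a weak form of Landau's extension \cite{Landau} of the P\'olya--Vinogradov inequality. For each number field $E$, there is $\delta > 0$ such that every nonprincipal character $\chi$ of a narrow ray class group of modulus $\mff$ satisfies
\begin{equation}
\label{eLandau}
\sum_{\Nm \mfa \le Y} \chi(\mfa) \ll_E \Nm \mff \cdot Y^{1 - \delta} \qquad \text{for } Y \ge 1.
\end{equation}
(The imprimitive case follows from the primitive one by M\"obius inversion.)

\begin{lemma}
\label{lExceptional}
Put $y = \exp(\lambda^2)$. No exceptional character has $n(\chi) \le y$. For $y \le D \le H^{\log H}$, the number of exceptional characters with $n(\chi) \le D$ is $O(D^{1/2})$.
\end{lemma}

\begin{proof}
Fix $E$, and take $\mcX(D)$ to be the set of $\chi \in \mcX_E$ with $n(\chi) \le D$. By \eqref{eCount}, it has $O(D^2)$ elements. Their conductors have norm $O(D^{[E:\Q]})$, since these characters are tame outside $\Vplac_0$ and have finitely many possible local components above $\Vplac_0$. So \eqref{eLandau} and partial summation give a constant $A \ge 1$ such that
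\begin{equation}
\label{eOrth}
\sum_{\Nm \mfa > D^A} \chi(\mfa) \overline{\chi'(\mfa)} (\Nm \mfa)^{-s} \ll D^{-2} \qquad \text{for distinct } \chi, \chi' \in \mcX(D).
\end{equation}

Taking $D = y$ and $\chi' = 1$, and bounding the terms with $\Nm \mfa \le y^A$ trivially, we see that $L(s, \chi) \ll \lambda^2$ for nontrivial $\chi \in \mcX(y)$. Since
\[
\Real \sum_\mfp \chi(\mfp) (\Nm \mfp)^{-s} = \log |L(s, \chi)| + O(1),
\]
none of these characters is exceptional.

We turn to the second claim. Put $S(\chi) = \sum_{\Nm \mfp > y} \chi(\mfp) (\Nm \mfp)^{-s}$. The omitted primes contribute $O(\log \lambda)$, so $|S(\chi)| \ge 1$ when $\chi$ is exceptional. With $k = \lceil A \lambda^{-2} \log D \rceil$, we may write
\[
S(\chi)^k = \sum_{\Nm \mfa > D^A} b(\mfa) \chi(\mfa) (\Nm \mfa)^{-s},
\]
where $0 \le b(\mfa) \le k!$ and $\sum_\mfa b(\mfa) (\Nm \mfa)^{-s} \le O(\lambda)^k$.

Any vectors $b, v_1, v_2, \dots$ in a Hilbert space satisfy $\sum_i |\langle b, v_i \rangle|^2 \le \|b\|^2 \max_i \sum_j |\langle v_i, v_j \rangle|$, because the maximum bounds the eigenvalues of the Gram matrix. We apply this to $b$ and the characters in $\mcX(D)$, with the inner product appearing in \eqref{eOrth}. Each row sum is at most $\zeta_E(s) + O(1) \ll e^\lambda$, so
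\[
\sum_{\chi \in \mcX(D)} |S(\chi)|^{2k} \ll e^\lambda \cdot O(k\lambda)^k.
\]
Now $k \le 2A\lambda^{-2} \log D \le 2A\lambda^{-2} e^{2\lambda}$. As $\lambda$ is large, the right hand side above is at most $e^{3\lambda k} \le D^{6A/\lambda} \le D^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pTypical}]
By Lemma \ref{lTilt}(a) and Markov's inequality, $n(\xi) > H^{\log H}$ has probability $O(B/\log H) = O(1/B)$. By the same lemma and \eqref{eOmega} with $\delta = 1/4$, the probability that $n(\chi)$ divides $n(\xi)$ is at most $\exp(B^5) \, n(\chi)^{-3/4}$. Sum this over the exceptional $\chi$ with $n(\chi) \le H^{\log H}$. By Lemma \ref{lExceptional} and partial summation, the total is $O(\exp(B^5 - \lambda^2/4)) = O(1/B)$.
\end{proof}

\subsection{Proof of Proposition \ref{pSurject}}
\begin{proof}
Since $\omega(n) \ll (\log H)^2$, the primes dividing $n$ contribute at most
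\[
\sum_{p \le (\log H)^2} p^{-1} + O(1) \ll \log \lambda.
\]
Take any other $p \in \mcE(W)$, and let $\sigma$ be the image of $\Frob p$ in $\Gal(K/\Q)$. Then $\res_p W$ is a proper subgroup of $\Hur(G_p, N) \cong N/(\sigma - 1)N$. So there is a nontrivial $\sigma$-invariant character $r: N \to \C^\times$ with $r(\phi(\Frob p)) = 1$ for all $\phi \in W$. There are $O(1)$ pairs $(\sigma, r)$, so it suffices to treat the set $\mathcal{P}$ of primes that give one fixed pair.

Take $E$ to be the subfield of $K$ fixed by $\sigma$. Then $\phi \mapsto r \circ \phi|_{G_E}$ is a homomorphism $W \to \mcX_E$, whose image we call $\Gamma$. As $n$ is typical, $\Gamma$ contains no exceptional character.

We claim that $\#\Gamma \gg t$. Let $U$ be the largest submodule of $N$ inside $\ker r$; it is a proper submodule. For any $\phi \in W$, the restriction of $\phi$ to $G_K$ is a $G_\Q$-equivariant homomorphism, so $\phi(G_K)$ is a submodule of $N$. If $\phi$ has trivial image in $\Gamma$, we thus have $\phi(G_K) \subseteq U$, and the image of $\phi$ in $H^1(G_\Q, N/U)$ is inflated from $\Gal(K/\Q)$. Since $W$ is $t$-full, we get
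\[
t \le \#\Gamma \cdot \# H^1(\Gal(K/\Q), N/U) \ll \#\Gamma,
\]
as claimed.

For every prime $\mfp$ of $E$, we have $\sum_{\chi \in \Gamma} \chi(\mfp) \ge 0$, by orthogonality in the subgroup of characters unramified at $\mfp$. For $p \in \mathcal{P}$, the inclusion $G_p \subseteq G_E$ determines a prime $\mfp$ of norm $p$, and at this prime the sum equals $\#\Gamma$. Since $p^{-1} \le e p^{-s}$ for $p \le H$, we conclude that
\[
\sum_{p \in \mathcal{P}} \frac1p \le \frac{e}{\#\Gamma} \sum_{\chi \in \Gamma} \Real \sum_\mfp \chi(\mfp) (\Nm \mfp)^{-s} \ll \frac{\lambda}{\#\Gamma} + \sqrt{\lambda}. \qedhere
\]
\end{proof}

\section{Bounding the median}
\label{sMedian}

\begin{theorem}
\label{tMedian}
If $F$ is $B$-stable, then $\PP^F_H\big(R(\xi) \le \exp(B^{12})\big) \ge 1/2$.
\end{theorem}

Until this theorem is proved, all probabilities and means refer to $\PP^F_H$. We set
\[
t = \exp(B^2), \qquad \epsilon = B^{-3}.
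\]

\subsection{Reduction to a subquotient}
By a subquotient of a decorated module we mean a quotient of a submodule, decorated in that order.

\begin{lemma}
\label{lStructure}
Give $M$ any decoration. If there is no nonzero subquotient $N$ for which $\Sel N$ and $\Sel N^\vee$ are both $t$-full, then
\[
\#\Sel M \le t^{2\log_2 \#M} \max_{U \subseteq M} \mcT(U).
\]
\end{lemma}

\begin{proof}
If $\Sel M$ is not $t$-full, its image in $H^1(G_\Q, M/U)$ has fewer than $t$ elements for some proper submodule $U$. Every element of the kernel comes from $\Sel U$, so $\#\Sel M \le t \cdot \#\Sel U$. Repeating this step, we reach a submodule $U$, possibly zero, such that $\Sel U$ is $t$-full and
\[
\#\Sel M \le t^{\log_2 \#M} \cdot \#\Sel U.
\]
Now run the same argument on $U^\vee$, whose submodules are the duals of the quotients of $U$. We get a quotient $N$ of $U$ such that $\Sel N^\vee$ is $t$-full and
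\[
\#\Sel U^\vee \le t^{\log_2 \#M} \cdot \#\Sel N^\vee.
\]
The group $\Sel N$ contains the image of $\Sel U$, so it is $t$-full as well. Our hypothesis then forces $N = 0$, and the lemma follows from \eqref{eGW} applied to $U$.
\end{proof}

Take $\mcN$ to be the finite list consisting of the subquotients $U/U'$, for submodules $U' \subsetneq U \subseteq M$, and their duals. For $N \in \mcN$, the decoration $M_\xi$ induces a decoration $N_\xi$. Our main task is to prove the following.

\begin{proposition}
\label{pBoth}
Suppose that $\lambda \ge B^{10}$, and take $N \in \mcN$. The probability that $\Sel N_\xi$ and $\Sel N_\xi^\vee$ are both $t$-full is $O(1/B)$.
\end{proposition}

We assume that $\lambda \ge B^{10}$ until the end of Section \ref{ssFew}. Note that $\lambda/t + \sqrt{\lambda} \ll \lambda/B^5$ in this range.

\subsection{The induced local conditions}
For $N \in \mcN$ and $p \notin \Vplac_0$, the local condition of $N_\xi$ at $p$ depends only on $\msL = \xi_p$, and we denote it by $\msL^N$. If $\msL$ is the unramified condition, so is $\msL^N$. Indeed, this property passes to submodules because $I_p$ acts trivially, to quotients by the description of $\Hur$ as coinvariants, and to duals by \eqref{eLocal}. In particular, $n(\phi) \mid n(\xi)$ for all $\phi \in \Sel N_\xi$.

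Call a subgroup $\msL \in P_p$ \emph{restrictive} for $N$ if $\msL^N$ does not contain $\Hur(G_p, N)$. Write $\rho_N(p)$ for the $\mu_p$-measure of the set of these subgroups, so $\rho_N(p) \le m(p)$. The next lemma is our only use of Definition \ref{dFamily}(3).

\begin{lemma}
\label{lDichotomy}
If $\sum_p \rho_N(p) = \infty$, then $\sum_{p_0 < p \le H} \rho_N(p) \ge c\lambda - O(1)$.
\end{lemma}

\begin{proof}
It suffices to show that being restrictive depends only on the weak equivalence class of $(p, \msL)$. Take $\sigma$ and $\theta$ as in Definition \ref{dWeak}. Then $\sigma$ preserves every submodule of $M$, and $\theta$ preserves inertia, which is the torsion subgroup of $\overline{G}_p$. So, for a subquotient $N$ of $M$, the map $\phi \mapsto \sigma^{-1} \circ \phi \circ \theta$ is an isomorphism $H^1(G_q, N) \to H^1(G_p, N)$ that matches the unramified subgroups and carries $(\msL')^N$ onto $\msL^N$. It follows that each of the statements
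\[
\msL^N \not\supseteq \Hur(G_p, N) \qquad \text{and} \qquad \msL^N \not\subseteq \Hur(G_p, N)
\]
is invariant under weak equivalence. The first says that $\msL$ is restrictive for $N$, and by \eqref{eLocal} the second says that $\msL$ is restrictive for $N^\vee$.
\end{proof}

\subsection{Classes ramified at many primes}
Call a class $\phi$ \emph{sparse} if $\omega(n(\phi)) \le \epsilon\lambda$.

\begin{lemma}
\label{lMany}
Take $N \in \mcN$. The probability that $n(\xi)$ is typical, $\Sel N_\xi^\vee$ is $t$-full, and some class in $\Sel N_\xi$ is not sparse is $O(1/B)$.
\end{lemma}

\begin{proof}
Consider the pairs $(\xi, p)$ such that $n(\xi)$ is typical, $\Sel N^\vee_\xi$ is $t$-full, and $p \mid n(\phi)$ for some $\phi \in \Sel N_\xi$. Each configuration in the lemma lies in more than $\epsilon \lambda$ of these pairs. So it is enough to show that the sum of $\PP^F_H(\xi)$ over all the pairs is $O(\lambda/B^4)$.

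Given a pair, note that $p$ is bad for $\xi$. Let $\eta$ be the configuration obtained from $\xi$ by restoring the unramified condition at $p$, and put $W_\eta = \Sel N_\eta^\vee$. Then $n(\eta)$ is typical. The group $W_\eta$ contains the kernel of $\res_p$ on $\Sel N_\xi^\vee$, so it is $t'$-full with $t' = t/(\#M)^2$.

The local conditions of $N_\xi$ and $N_\eta^\vee$ are orthogonal at every place other than $p$. By \eqref{eRecip}, it follows that $\res_p \phi$ annihilates $\res_p W_\eta$. But $\phi$ ramifies at $p$, so $\res_p \phi$ does not annihilate $\Hur(G_p, N^\vee)$. Hence $p \in \mcE(W_\eta)$.

Stability and the bound $m(p) \le 1/2$ give $\PP^F_H(\xi) \le 2B\mu_p(\xi_p) \PP^F_H(\eta)$. The pair is determined by $\eta$, $p$ and $\xi_p$, so
\[
\sum_{(\xi, p)} \PP^F_H(\xi) \le 2B \sum_\eta \PP^F_H(\eta) \sum_{p \in \mcE(W_\eta)} m(p),
\]
where $\eta$ runs over the configurations in $\Omega_H$ such that $n(\eta)$ is typical and $W_\eta$ is $t'$-full. By Proposition \ref{pSurject}, every inner sum is $O(\lambda/B^5)$.
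\end{proof}

\subsection{Classes ramified at few primes}
\label{ssFew}

\begin{lemma}
\label{lFew}
Take $N \in \mcN$ with $\sum_p \rho_N(p) = \infty$. The probability that $n(\xi)$ is typical, $\Sel N_\xi$ is $t$-full, and every class in $\Sel N_\xi$ is sparse is $O(1/B)$.
\end{lemma}

\begin{proof}
For $\phi \in H^1(G_\Q, N)$, define
\[
\Delta(\phi) = \sum_{\substack{p_0 < p \le H \\ p \nmid n(\phi)}} \mu_p\big(\{\msL \in P_p \,:\, \res_p \phi \notin \msL^N\}\big).
\]
This number does not depend on $\xi$. Lemma \ref{lTilt}(a), with $A_p = \{\msL : \res_p \phi \in \msL^N\}$, gives
\begin{equation}
\label{eOneClass}
\PP^F_H(\phi \in \Sel N_\xi) \le e^{-\Delta(\phi)/B} \prod_{p \mid n(\phi)} Bm(p).
\end{equation}
The probability is zero unless all prime factors of $n(\phi)$ lie in $(p_0, H]$.

Take $\xi$ as in the lemma, and put $W = \Sel N_\xi$. If $p \in (p_0, H]$ lies outside $\mcE(W)$, then $\res_p$ maps $W$ onto $\Hur(G_p, N)$. So, for each restrictive $\msL \in P_p$, at least half of the $\phi \in W$ have $\res_p \phi \notin \msL^N$. By Lemma \ref{lDichotomy} and Proposition \ref{pSurject},
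\[
\frac{1}{\#W} \sum_{\phi \in W} \Delta(\phi) \ge \frac12 \sum_{\substack{p_0 < p \le H \\ p \notin \mcE(W)}} \rho_N(p) \ge \frac{c\lambda}{2} - O\Big(\frac{\lambda}{B^5}\Big) \ge \frac{c\lambda}{4}.
\]
Thus $\Sel N_\xi$ contains a sparse class $\phi$ with $\Delta(\phi) \ge c\lambda/4$.

It remains to sum \eqref{eOneClass} over all such classes in $H^1(G_\Q, N)$. We multiply each term by $\epsilon^{\omega(n(\phi)) - \epsilon\lambda} \ge 1$ and use \eqref{eCount}. The sum is then
\[
\ll e^{-c\lambda/(4B)} \, \epsilon^{-\epsilon\lambda} \prod_{p \le H} \Big(1 + O\Big(\frac{\epsilon B}{p}\Big)\Big) \le \exp\Big(-\frac{c\lambda}{4B} + O\Big(\frac{\lambda}{B^2}\Big)\Big) \ll \frac1B. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pBoth}]
If $\sum_p \rho_N(p)$ diverges, we combine Proposition \ref{pTypical} with Lemmas \ref{lMany} and \ref{lFew}. If $\sum_p \rho_{N^\vee}(p)$ diverges, we do the same with $N$ and $N^\vee$ exchanged.

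Suppose that both series converge, and let $j(\xi)$ count the primes $p \notin \Vplac_0$ with $\xi_p^N \ne \Hur(G_p, N)$. At such a prime, $\xi_p$ is either $\emptyset$ or restrictive for one of $N$ and $N^\vee$. By Lemma \ref{lTilt}(a), the mean of $j(\xi)$ is at most
\[
B\sum_p \big(\mu_p(\emptyset) + \rho_N(p) + \rho_{N^\vee}(p)\big) \ll B.
\]
If $\Sel N_\xi$ is $t$-full, it has at least $t$ elements because $N \neq 0$, and then \eqref{eCount} forces $j(\xi) \gg B^2$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{tMedian}}
By \eqref{eLocal}, changing $\xi$ at one prime changes each of $\#\Sel M_\xi$ and $\mcTbnd(M_\xi^0)$ by a factor of at most $(\#M)^2$. So
\begin{equation}
\label{eStable}
R \text{ is } (\#M)^4\text{-stable.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{tMedian}]
First suppose that $\lambda < B^{10}$. By \eqref{eStable}, we have $\log R(\xi) \ll 1 + \omega(n(\xi))$. The right hand side has mean $O(B\lambda) = O(B^{11})$ by Lemma \ref{lTilt}(a), and Markov's inequality gives the result.

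Now suppose that $\lambda \ge B^{10}$. The number of primes with $\xi_p = \emptyset$ has mean $O(B)$. By this and Proposition \ref{pBoth}, with probability $1 - O(1/B)$ there are at most $B^2$ such primes and $M_\xi$ satisfies the hypothesis of Lemma \ref{lStructure}. In that case $M_\xi$ and $M_\xi^0$ differ at $O(B^2)$ places, each of which changes the numbers $\mcT(U)$ by a bounded factor. The lemma then gives
\[
\#\Sel M_\xi \le e^{O(B^2)} \mcTbnd(M_\xi^0),
\]
which suffices because $B$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{tMain}}
\label{ssMain}

\begin{proof}
Suppose first that $\kappa \ge 1$. Put $w = \tilde g^\nu$ and $F = R^\kappa w$. By \eqref{eStable} and the bound $\nu \le \kappa$, both functions are $B$-stable for $B = e^{C_2\kappa}$, where $C_2$ is a large constant depending only on the family and on $\tilde g$. Theorem \ref{tMedian} says that at least half of $\EE_H F$ comes from configurations with $R \le \exp(B^{12})$. Therefore
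\[
\EE_H F \le 2\exp(\kappa B^{12}) \, \EE_H w.
\]
We apply the upper bound of Theorem \ref{tSieve} to $F$ and its lower bound to $w$, and obtain
\[
\sum_{x \in X_H} R(\msL_x)^\kappa w(\msL_x) \le \exp\big(B^{O(1)}\big) \sum_{x \in X_H} w(\msL_x) \le \exp\exp(C_3\kappa) \sum_{x \in X_H} w(\msL_x)
\]
for some $C_3 > 0$ depending only on the family and on $\tilde g$.

If $0 \le \kappa < 1$, then $\nu \le 1$, so the case just proved bounds the $w$-weighted mean of $R$ over $X_H$ by $\exp(e^{C_3})$. By Jensen's inequality, the weighted mean of $R^\kappa$ is at most $\exp(e^{C_3}\kappa)$. So the theorem holds for all $\kappa \ge 0$ with $C = e^{C_3}$.
\end{proof}

\begin{remark}
The multiplicativity of $\tilde g$ played no role. Theorem \ref{tMain} holds, with the same proof, for any positive function $\tilde g$ that changes by a bounded factor when one local condition is changed. One may for instance take $\tilde g(\xi) = \mcTbnd(M^0_\xi)$ and $\nu = \kappa$, which compares the moments of the Selmer group directly with those of the Tamagawa lower bound, as in \cite[Remark 2.9]{KS}.
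\end{remark}

\end{document}
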